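\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spread}{Spread}

\title{The smallest singular value of inhomogeneous rectangular matrices\\ under minimal moment assumptions}
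\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\R^{N\times n}$, $N\ge n$, have independent, uniformly anti-concentrated entries. We prove that if $\E\norm{A}_{HS}^2\le KNn$, then
\[
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)\le(C\eps)^{N-n+1}+e^{-cN}
\]
for all $\eps>0$. Dabagia and Fernandez obtained this estimate for centered entries of unit variance with bounded $2+\beta$ moments, and conjectured that the higher moment is unnecessary. Our result follows from a theorem with no moment assumption: the same bound holds on the event that a fixed proportion of the singular values are $O(\sqrt N)$. We also show that the second moment is the exact threshold. For every moment condition weaker than the second, there is a fixed distribution satisfying it whose i.i.d.\ matrices violate the estimate.
\end{abstract}

\section{Introduction}

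Let $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ be the singular values of a real $N\times n$ matrix $A$ with $N\ge n$. For i.i.d.\ centered subgaussian entries of unit variance, Rudelson and Vershynin \cite{RV-square,RV} proved that
\begin{equation}\label{eq:RV}
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)\le(C\eps)^{N-n+1}+e^{-cN}\qquad\text{for all }\eps>0.
\end{equation}
The scale and the exponent are those of a Gaussian matrix, and the last term is needed for discrete entries. We study how far the hypotheses can be weakened. Call a random variable $\xi$ \emph{uniformly anti-concentrated}, with parameter $b\in(0,1)$, if
\[
\sup_{z\in\R}\Pr(|\xi-z|<1)\le b.
\]
Any other radius reduces to this one by rescaling.

For square matrices, Rebrova and Tikhomirov \cite{RT} proved \eqref{eq:RV} for i.i.d.\ centered entries of finite variance. Following Livshyts \cite{GL}, Livshyts, Tikhomirov and Vershynin \cite{LTV} proved it for independent, uniformly anti-concentrated entries with $\E\norm A_{HS}^2\le Kn^2$. Jain, Sah and Sawhney \cite{JSS} treated i.i.d.\ subgaussian perturbations of a fixed square matrix, a positive proportion of whose singular values are $O(\sqrt n)$. For $N\ge(1+\lambda)n$ with $\lambda$ fixed, Tikhomirov \cite{tall} showed that shifted i.i.d.\ matrices need no moment assumption.

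Less was known for general aspect ratios. Livshyts \cite{GL} obtained \eqref{eq:RV} with $\eps\log(1/\eps)$ in place of $\eps$ on the right, for centered heavy-tailed matrices with i.i.d.\ rows. Dabagia and Fernandez \cite{DF}, using a distance theorem of Fernandez \cite{distance}, extended that bound to independent, centered, uniformly anti-concentrated entries of unit variance. They removed the logarithm under a bounded $2+\beta$ moment, and conjectured that this extra moment is not needed. The bound with the logarithm is still the one used in the recent work \cite{FP}. Our first theorem proves the conjecture, and also drops the assumptions on the means and the individual variances.

\begin{theorem}\label{thm:HS}
Let $b\in(0,1)$ and $K\ge1$. Let $A\in\R^{N\times n}$, $N\ge n$, have independent entries that are uniformly anti-concentrated with parameter $b$, and suppose that $\E\norm A_{HS}^2\le KNn$. Then \eqref{eq:RV} holds with $C,c>0$ depending only on $b$ and $K$.
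\end{theorem}

The second moment enters only through the bulk of the spectrum. Write
\[
\nu_K(A):=\#\{i\le n:\sigma_i(A)\le K\sqrt N\}.
\]
Our main result assumes no integrability.

\begin{theorem}\label{thm:main}
Let $b,\eta\in(0,1)$ and $K\ge1$. There are $C,c>0$, depending only on $b,\eta,K$, with the following property. If $A\in\R^{N\times n}$, $N\ge n$, has independent entries that are uniformly anti-concentrated with parameter $b$, then for all $\eps>0$
\[
\Pr\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\ \text{ and }\ \nu_K(A)\ge\eta n\right)\le(C\eps)^{N-n+1}+e^{-cN}.
\]
\end{theorem}

\begin{corollary}\label{cor:subspace}
Let $A$ be as in Theorem~\ref{thm:main}. Suppose that $\E\norm{AP_V}_{HS}^2\le KNn$, where $P_V$ is the orthogonal projection onto a deterministic subspace $V\subset\R^n$ of dimension at least $\eta n$. Then \eqref{eq:RV} holds with $C,c>0$ depending only on $b,\eta,K$.
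\end{corollary}

Taking $V=\R^n$ gives Theorem~\ref{thm:HS}. One would like to delete the condition on $\nu_K$ altogether, at least for i.i.d.\ entries. This is impossible, and no moment below the second can replace it.

\begin{theorem}\label{thm:sharp}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{t\to\infty}\phi(t)/t^2=0$. There is a symmetric random variable $\xi$, uniformly anti-concentrated with parameter $1/2$ and satisfying $\E\phi(|\xi|)<\infty$, with the following property. For any $C,c>0$ there are arbitrarily large $N\ge n$ such that \eqref{eq:RV} fails for the $N\times n$ matrix whose entries are i.i.d.\ copies of $\xi$.
\end{theorem}

For example, $\phi(t)=t^2/\log(e+t)$ gives a counterexample with finite moments of every order below two.

\textbf{Comparison with previous results.} Theorem~\ref{thm:HS} contains both main theorems of \cite{DF}, since the $2+\beta$ moment assumption implies uniform anti-concentration. It extends the theorem of \cite{LTV} to every aspect ratio, and to our knowledge it is new even for i.i.d.\ entries of finite variance. Corollary~\ref{cor:subspace} applies to $A=M+X$ when $\E\norm X_{HS}^2=O(Nn)$ and the fixed matrix $M$ has $\eta n$ singular values of size $O(\sqrt N)$. It therefore extends \cite[Theorem 1.3]{JSS} to rectangular matrices and to inhomogeneous heavy-tailed noise. It also allows $(1-\eta)n$ columns to have no moments at all. Theorem~\ref{thm:sharp} concerns \eqref{eq:RV} as a statement about all aspect ratios. We do not determine the moment threshold for square matrices alone, a question raised in \cite{GL}.

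We use no result of \cite{DF} or \cite{distance}. This matters when $n/\log n\ll N-n\ll n$. There the distance theorem of \cite{distance} is unavailable, and the August 2024 version of \cite{DF} appeals to a lower bound of order $\sqrt N$ for $\sigma_n(A)$. Such a bound cannot hold in that range, as Gaussian matrices have $\sigma_n=o(\sqrt N)$.

\textbf{Proof strategy and key difficulties.} We keep the framework of \cite{RV}: invertibility via distance, arithmetic structure of normal vectors, and decoupling. The difficulty is that we have no bound on any norm of $A$, so the usual net arguments are unavailable.

We first condition so that each entry takes two values at distance at least one, using a Bernoulli decomposition in the spirit of \cite{AGKW}. These distances can be arbitrarily large. The expected diagonal entries of $(I+A^\top A/N)^{-1}$ and $(I+AA^\top/N)^{-1}$ then single out deterministic sets of good columns and good rows. We show that almost null vectors are spread over these sets, and that in each good column most good rows have bounded distances.

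To control the normal vectors, we use restricted invertibility to find a linear number of columns whose operator norm is $O(\sqrt N)$ once the other columns are projected out. The classical least common denominator argument can be run on these columns alone. In the last step we absorb all large entries into a shift and use a net adapted to that shift. What remains is bounded noise, so no logarithm is lost. Projecting away large directions is an idea from \cite{tall,JSS}, and nets adapted to a shift appear in \cite{JSS}.

Section~\ref{sec:pre} collects preliminaries, and Section~\ref{sec:two} gives the reduction to two-point entries. Section~\ref{sec:proj} studies projections of such matrices. Sections~\ref{sec:tall} and~\ref{sec:square} treat the tall and almost square cases. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

Throughout, $d:=N-n+1$ and $q:=(1-b)/3$. Note that
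\[
\sqrt{N+1}-\sqrt n\le d/\sqrt N\le\sqrt N.
\]
Positive constants $c,C$ may change from line to line, and depend only on $b$ and the fixed parameters of the statement being proved. The phrase ``$N$ is large'' means that $N$ exceeds such a constant.

We write $\norm\cdot$ for the Euclidean and operator norms, and $P_E$ for the orthogonal projection onto $E$. For a matrix $B$, its $j$th column is $B_j$, and $B_S$ consists of the columns indexed by $S$. The span of the columns of $B_S$ is denoted $H_S$, the matrix being clear from context. We write $x_S$ for the restriction of a vector to $S$. For a square matrix $G$, let $G_{SS}$ be the principal submatrix and $\tr_SG:=\sum_{j\in S}G_{jj}$.

We use McDiarmid's inequality in the following form. If a function of $k$ independent variables changes by at most one when one variable is changed, then it deviates from its mean by $s$ in a given direction with probability at most $e^{-2s^2/k}$. We also need the restricted invertibility theorem of Bourgain and Tzafriri, as sharpened by Spielman and Srivastava.

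\begin{lemma}[\cite{SS}, with their parameter equal to $1/2$]\label{lem:RI}
Let $U$ have at most $N$ columns, with $\norm U\le1$ and $\norm U_{HS}^2\ge\kappa N$. There is a set $T$ of at least $\lfloor\kappa N/4\rfloor$ columns such that $\norm{U_Tx}^2\ge(\kappa/4)\norm x^2$ for all $x\in\R^T$.
\end{lemma}

For a matrix $B$ of any size, put $G(B):=(I+B^\top B/N)^{-1}$. Thus $0\prec G(B)\preceq I$.

\begin{lemma}\label{lem:G}
Let $G=G(B)$, and let $S,J$ be sets of column indices.
\begin{enumerate}
\item[(i)] $\dist(B_Su,H_{S^c})^2\le N\ip{(G_{SS})^{-1}u}{u}$ for all $u\in\R^S$.
\item[(ii)] $1/G_{jj}=1+\ip{G((B_{\{j\}^c})^\top)B_j}{B_j}/N$.
\item[(iii)] $\tr_{S\setminus J}G(B_{J^c})\ge\tr_SG-2|J|$.
\item[(iv)] Deleting rows of $B$ increases $G$ in the positive semidefinite order.
\item[(v)] If $B$ has at most $N$ rows, these are independent, and $S$ is deterministic, then
\[
\Pr(|\tr_SG-\E\tr_SG|\ge sN)\le2e^{-2s^2N}.
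\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Schur complement formula gives
\[
\ip{(G_{SS})^{-1}u}{u}=\min_{x:\,x_S=u}\left(\norm x^2+\norm{Bx}^2/N\right).
\]
This implies (i), and evaluating the minimum for $S=\{j\}$ gives (ii). The same formula shows that $G_{J^cJ^c}-G(B_{J^c})$ is positive semidefinite of rank at most $|J|$. Its norm is at most one, so (iii) follows. Deleting one row adds to $G$ a positive semidefinite matrix of rank at most one and norm at most one. This gives (iv). It also shows that replacing a row changes $\tr_SG$ by at most one, which gives (v).
\end{proof}

Our small ball estimates come from Gaussian smoothing.

\begin{lemma}\label{lem:fourier}
Let $X$ be a random vector in an $m$-dimensional Euclidean space $E$. Suppose that $|\E e^{2\pi i\ip X\theta}|\le e^{-\alpha\norm\theta^2}+p$ whenever $\theta\in E$ and $\norm\theta\le\ell$. Then for every $h>0$,
\[
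\E e^{-\pi\norm X^2/h^2}\le\left(h\sqrt{\pi/\alpha}\right)^m+p+2^{m/2}e^{-\pi h^2\ell^2/2}.
\]
\end{lemma}

\begin{proof}
The left side is the integral of $\E e^{2\pi i\ip X\theta}$ against the probability measure $h^me^{-\pi h^2\norm\theta^2}d\theta$ on $E$. This measure has density at most $h^m$, and gives mass at most $2^{m/2}e^{-\pi h^2\ell^2/2}$ to $\{\norm\theta>\ell\}$.
\end{proof}

\section{Two-point entries from uniform anti-concentration}\label{sec:two}

\begin{definition}
A \emph{two-point matrix} has entries $y_{ij}+z_{ij}\beta_{ij}$, where $y_{ij},z_{ij}$ are deterministic, $|z_{ij}|\ge1$, and the $\beta_{ij}$ are independent Bernoulli variables with mean $q$.
\end{definition}

No upper bound on $|y_{ij}|$ or $|z_{ij}|$ is imposed. The next lemma is a uniform version of the decomposition in \cite{AGKW}.

\begin{lemma}\label{lem:bernoulli}
If $\xi$ is uniformly anti-concentrated with parameter $b$, then $\xi$ has the law of $y+z\beta$, where $|z|\ge1$ and $\beta$ is a Bernoulli variable with mean $q$, independent of the random pair $(y,z)$.
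\end{lemma}

\begin{proof}
Let $Q(u)=\inf\{x:\Pr(\xi\le x)\ge u\}$. The interval $[Q(q),Q(1-q)]$ has probability at least $1-2q>b$, so its length is at least $2$. Let $m$ be its midpoint and $s=\Pr(\xi\le m)\in[q,1-q)$. Put $\alpha=(1-q-s)/(1-2q)\in(0,1]$. For $t$ uniform on $(0,1)$ and independent of $\beta$, define
\[
u_0=q\alpha+(1-q)t,\qquad
u_1=\begin{cases}1-qt,&t\le1-\alpha,\\ q(1-t),&t>1-\alpha.\end{cases}
\]
Then $u_0$ is uniform on $(q\alpha,1-q+q\alpha)$, and $u_1$ is uniform on the rest of $(0,1)$. Hence $u_\beta$ is uniform on $(0,1)$, and $Q(u_\beta)$ has the law of $\xi$.

If $t\le1-\alpha$, then $u_0\le s$ and $u_1\ge1-q$, so $Q(u_0)\le m$ and $Q(u_1)\ge m+1$. Otherwise $u_0>s$ and $u_1<q$, so $Q(u_0)>m$ and $Q(u_1)\le m-1$. Take $y=Q(u_0)$ and $z=Q(u_1)-Q(u_0)$.
\end{proof}

Thus a matrix with independent, uniformly anti-concentrated entries is a mixture of two-point matrices. Any uniform probability bound for the latter holds for the former. We next dispose of bounded dimensions.

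\begin{lemma}\label{lem:small}
For every $N_0$, the estimate \eqref{eq:RV} holds for all two-point matrices with $n\le N\le N_0$, with constants depending only on $b$ and $N_0$.
\end{lemma}

\begin{proof}
Let $B$ be the top $n\times n$ block of $A$. Its determinant is a multi-affine polynomial in the $\beta_{ij}$ in which $\prod_i\beta_{ii}$ has a nonzero coefficient. So a realization maximizing $|\det B|$ is invertible. Flipping $\beta_{ij}$ multiplies this determinant by $1\pm z_{ij}(B^{-1})_{ji}$, and maximality gives $|(B^{-1})_{ji}|\le2$. Therefore $\Pr(\sigma_n(A)\ge1/(2n))\ge q^{n^2}$.

For $\eps<1/(2N_0^{3/2})$, the left side of \eqref{eq:RV} is thus at most $1-q^{N_0^2}\le e^{-cN}$. For larger $\eps$, choose $C$ so that $C\eps\ge1$.
\end{proof}

In Sections~\ref{sec:proj}--\ref{sec:square} we may therefore assume that $N$ is large, and merge a bounded number of terms of the form $e^{-cN}$ into one.

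\section{Projections of two-point matrices}\label{sec:proj}

We first show that a thin two-point matrix remains well invertible under any fixed contraction of large Hilbert--Schmidt norm. In place of a net we use the sample compression argument familiar from convex programming \cite{CC}. A related norm-free argument, based on VC dimension, appears in \cite{KM}.

\begin{lemma}\label{lem:proj}
For every $\kappa\in(0,1]$ there is $c_\kappa\in(0,1)$ such that the following holds for large $N$. Let $U$ be a deterministic matrix with at most $N$ columns, and suppose that $\norm U\le1$ and $\norm{U_S}_{HS}^2\ge\kappa N$ for some set $S$. Let $X$ have independent entries and $k\le c_\kappa N$ columns, and suppose that its rows indexed by $S$ form a two-point matrix. Then
\[
\Pr\Big(\min_{\norm x=1}\norm{UXx}\le c_\kappa\sqrt N\Big)\le e^{-c_\kappa N}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:RI} there is $T\subset S$ of size $m\ge\kappa N/5$ such that $U_T$ has a left inverse $U_T^+$ of norm at most $2/\sqrt\kappa$. Condition on the rows of $X$ outside $T$. Then $Y=U_T^+UX$ is an $m\times k$ two-point matrix, and $\norm{UXx}\ge(\sqrt\kappa/2)\norm{Yx}$. Denote its rows by $Y^i$.

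Fix $x$ with $\norm x\ge1/2$, and let $\zeta$ be the difference of two independent copies of $\ip{Y^i}{x}$. Then $\E\zeta^2\ge q/4$ and $\E\zeta^4\le C(\E\zeta^2)^2$. The Paley--Zygmund inequality gives $\Pr(|\zeta|>2u)\ge c$ for $u=\sqrt q/8$. Hence
\begin{equation}\label{eq:onerow}
\Pr(|\ip{Y^i}{x}|\le u)\le v
\end{equation}
for some $v=v(q)<1$.

Let $\alpha>0$ be small and assume $k\le\alpha m$. Choose a set of at most $5^k$ unit vectors $w$ such that every unit vector $x$ has $\ip xw\ge1/2$ for one of them. Suppose that $\norm{Yx}\le u\sqrt{\alpha m}$ for some unit vector $x$. Then for some $w$, and some set $V$ of at least $(1-\alpha)m$ rows, the polyhedron
\[
\Pi_V=\{x\in\R^k:\ip xw\ge1/2,\ |\ip{Y^i}x|\le u\text{ for all }i\in V\}
\]
is nonempty. Its point of least norm is a nonnegative combination of the inner normals of the active constraints. By Carath\'eodory's theorem for cones, at most $k$ of them are needed. So this point is also the point of least norm of $\Pi_{V_0}$, for some $V_0\subset V$ with $|V_0|\le k$.

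For fixed $w,V,V_0$, the point of least norm of $\Pi_{V_0}$ depends only on the rows in $V_0$, and has norm at least $1/2$. By \eqref{eq:onerow}, it satisfies the remaining constraints with probability at most $v^{(1-2\alpha)m}$. The total probability is at most
\[
5^{\alpha m}\Big(\sum_{l\le\alpha m}\binom ml\Big)^2v^{(1-2\alpha)m}\le e^{-cm},
\]
provided that $\alpha=\alpha(q)$ is small enough.
\end{proof}

The next lemma replaces the usual estimate for compressible vectors. It also says where the mass of an almost null vector lies.

\begin{lemma}\label{lem:incomp}
For every $\tau\in(0,1)$ there are $\delta,\rho,c\in(0,1)$ such that the following holds for large $N$. Let $B$ be an $N_1\times n_1$ two-point matrix with $N_1,n_1\le N$ and $n_1-N_1\le\tau N/2$. Let $\cS\subset[n_1]$ be deterministic. Outside an event of probability $e^{-cN}$, the inequality $\tr_\cS G(B)\ge2\tau N$ implies that
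\begin{equation}\label{eq:incomp}
\rho\norm x\le\norm{x_{\cS\setminus S}}+\norm{Bx}/\sqrt N
\qquad\text{for all }x\in\R^{n_1}\text{ and all }|S|\le2\delta N.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\tr_\cS G(B)\ge2\tau N$. At least $\tau N$ eigenvalues of $G(B)_{\cS\cS}$ are then at least $\tau$. Let $V\subset\R^\cS$ be the span of their eigenvectors, and put $E=(H_{\cS^c}+B_\cS V^\perp)^\perp$. Counting dimensions and using Lemma~\ref{lem:G}(i), we get
\begin{equation}\label{eq:admissible}
\dim E\ge\tau N/2,\qquad\norm{P_EBx}\le\sqrt{N/\tau}\,\norm{x_\cS}
\end{equation}
for all $x$.

This subspace depends on all of $B$, so we decouple. For a nonempty set $S'$ with $|S'|\le3\delta N$, call a subspace $E$ \emph{admissible} if \eqref{eq:admissible} holds for all $x$ vanishing on $S'$. Admissibility depends only on the columns outside $S'$. Whenever an admissible subspace exists, choose one, $E(S')$, as a function of those columns.

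Let $c_1=c_{\tau/2}$ be given by Lemma~\ref{lem:proj}. Choose $\delta\le c_1/3$ so small that there are at most $e^{c_1N/2}$ sets $S'$. Apply that lemma conditionally, with $U=P_{E(S')}$ and $X=B_{S'}$. Outside an event of probability $e^{-c_1N/2}$, every $S'$ that has an admissible subspace satisfies, for all $x$,
\[
c_1\sqrt N\norm{x_{S'}}\le\norm{P_{E(S')}B_{S'}x_{S'}}\le\norm{Bx}+\sqrt{N/\tau}\,\norm{x_{\cS\setminus S'}}.
\]
If $\tr_\cS G(B)\ge2\tau N$, every $S'$ has one. Given $x$ and $S$, let $S'$ consist of $S$ and the indices of the $\min(n_1,\lfloor\delta N\rfloor)$ largest coordinates of $x$ in absolute value. Then $\norm{x_{S'}}\ge\sqrt{\delta/2}\norm x$, and \eqref{eq:incomp} follows with $\rho=c_1\sqrt{\tau\delta/2}$.
\end{proof}

\section{Smallest singular value: tall case}\label{sec:tall}

Tall matrices need no condition on the spectrum. For shifted i.i.d.\ matrices, the following result is due to Tikhomirov \cite{tall}.

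\begin{proposition}\label{prop:tall}
Let $\lambda\in(0,1)$, and let $A\in\R^{N\times n}$ have independent, uniformly anti-concentrated entries. If $d\ge\lambda N$ and $N$ is large, then $\Pr(\sigma_n(A)\le c\sqrt N)\le e^{-cN}$. Consequently \eqref{eq:RV} holds whenever $d\ge\lambda N$, with constants depending only on $b$ and $\lambda$.
\end{proposition}

\begin{proof}
We may assume that $A$ is a two-point matrix. Partition $[n]$ into at most $3/c_\lambda$ nonempty blocks $S$ of size at most $c_\lambda N$. The subspace $H_{S^c}^\perp$ is independent of $A_S$ and has dimension at least $d\ge\lambda N$. By Lemma~\ref{lem:proj}, outside an event of probability $(3/c_\lambda)e^{-c_\lambda N}$ we have
\[
\norm{Ax}\ge\norm{P_{H_{S^c}^\perp}A_Sx_S}\ge c_\lambda\sqrt N\norm{x_S}
\]
for all $x$ and all blocks. Some block has $\norm{x_S}\ge\sqrt{c_\lambda/3}\norm x$, which proves the first claim. The first claim gives \eqref{eq:RV} for $\eps\le c$, and for $\eps>c$ we take $C\ge1/c$. Lemma~\ref{lem:small} covers bounded $N$.
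\end{proof}

\section{Smallest singular value: almost square case}\label{sec:square}

\begin{proposition}\label{prop:square}
For every $\tau\in(0,1)$ there are $\lambda\in(0,1/2)$ and $C,c>0$ such that the following holds for large $N$. If $A$ is an $N\times n$ two-point matrix with $1\le d\le\lambda N$ and $\E\tr G(A)\ge5\tau N$, then
\[
\Pr\left(\sigma_n(A)\le\eps d/\sqrt N\right)\le(C\eps)^d+e^{-cN}\qquad\text{for all }\eps>0.
\]
\end{proposition}

The matrix $A$ has finitely many realizations. After an arbitrarily small change of the $y_{ij}$, all of them have rank $n$. Such a change costs at most a factor $2$ in $\eps$. We therefore assume that $A$ always has rank $n$ and that $\E\tr G(A)\ge4\tau N$.

Let $\delta,\rho$ be given by Lemma~\ref{lem:incomp}. We will choose constants $\delta_1,L,\gamma,\lambda$ in this order. Until the final step of the proof, no constant depends on $\lambda$.

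\subsection{Good rows and columns}

Put $G=G(A)$ and $R=G(A^\top)$, so that $\tr R=\tr G+N-n$. Define the deterministic sets
\[
\cJ=\{j\in[n]:\E G_{jj}\ge\tau\},\qquad\cI=\{i\in[N]:\E R_{ii}\ge\tau\}.
\]
Both $\E\tr_\cJ G$ and $\E\tr_\cI R$ are at least $3\tau N$. Call a subspace $F\subset\R^N$ \emph{incompressible} if
\[
\norm{\theta_{\cI\setminus S}}\ge\rho\norm\theta\qquad\text{for all }\theta\in F\text{ and all }|S|\le2\delta N.
\]
Let $t=\lfloor\delta_1N\rfloor$, where $\delta_1\le\tau/8$. We require $\lambda\le\delta_1/2$, so that $d\le t$.

\begin{lemma}\label{lem:Omega}
If $\delta_1$ is small enough, there is an event $\Omega$ of probability at least $1-e^{-cN}$ on which:
\begin{enumerate}
\item[(a)] $\tr_\cJ G\ge2\tau N$;
\item[(b)] \eqref{eq:incomp} holds with $B=A$ and $\cS=\cJ$;
\item[(c)] $H_{Q^c}^\perp$ is incompressible for every $Q\subset[n]$ with $|Q|\le2t$.
\end{enumerate}
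\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G}(v), both $\tr_\cJ G$ and $\tr_\cI R$ are at least $2\tau N$ outside an event of probability $e^{-cN}$. This gives (a), and Lemma~\ref{lem:incomp} gives (b).

For (c), apply Lemma~\ref{lem:incomp} to $B=(A_{Q^c})^\top$ and $\cS=\cI$. Here $n_1-N_1\le3t\le\tau N/2$, the kernel of $B$ is $H_{Q^c}^\perp$, and $G(B)\succeq R$ by Lemma~\ref{lem:G}(iv). For small $\delta_1$ we can take a union bound over $Q$.
\end{proof}

\begin{lemma}\label{lem:gaps}
There is a constant $L\ge1$ such that, for every $j\in\cJ$, the set $I_j:=\{i\in\cI:|z_{ij}|\le L\}$ satisfies $|\cI\setminus I_j|\le\delta N$.
\end{lemma}

\begin{proof}
Suppose that $S=\cI\setminus I_j$ has more than $\delta N$ elements. Then $\E\tr_SR\ge\tau\delta N$. The matrix $U=G((A_{\{j\}^c})^\top)^{1/2}$ is independent of $A_j$. By Lemma~\ref{lem:G}(iv) and (v),
\[
\norm{U_S}_{HS}^2\ge\tr_SR\ge\tau\delta N/2
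\]
with probability at least $1-e^{-cN}$. Apply Lemma~\ref{lem:proj} conditionally to the single column $X=A_j/L$. It gives $\norm{UA_j}\ge cL\sqrt N$ with probability at least $1-2e^{-cN}$, where $c$ does not depend on $L$. By Lemma~\ref{lem:G}(ii),
\[
\tau\le\E G_{jj}\le(cL)^{-2}+2e^{-cN}.
\]
This is false when $L$ and $N$ are large.
\end{proof}

\subsection{Arithmetic structure of normal vectors}

For $j\in\cJ$ and $\theta\in\R^N$, put
\[
Z_j\theta=(z_{ij}\theta_i)_{i\in I_j},\qquad\psi_j(\theta)=\dist(Z_j\theta,\Z^{I_j}).
\]
A Bernoulli variable with mean $q$ satisfies
\[
|\E e^{2\pi is\beta}|^2=1-4q(1-q)\sin^2(\pi s)\le e^{-2q\dist(s,\Z)^2}.
\]
Therefore
\begin{equation}\label{eq:char}
|\E e^{2\pi i\ip{A_j}\theta}|\le e^{-q\psi_j(\theta)^2}.
\end{equation}
This remains true after conditioning on the coordinates of $A_j$ outside $I_j$.

Set $r=\sqrt\delta/(2L)$. If $F$ is incompressible, $\theta\in F$ and $j\in\cJ$, then
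\begin{equation}\label{eq:initial}
\norm{Z_j\theta}\ge\rho\norm\theta,\qquad\text{and}\qquad\psi_j(\theta)\ge\rho\norm\theta\ \text{ if }\norm\theta\le r\sqrt N.
\end{equation}
The first inequality follows from Lemma~\ref{lem:gaps}. For the second, at most $\delta N$ coordinates have $|\theta_i|>1/(2L)$, and every other $i\in I_j$ has $|\theta_i|\le|z_{ij}\theta_i|\le1/2$.

Put $\mu=4/(\rho\sqrt\delta)$. For $0<\gamma<\min(\rho r,1/\mu)$, define
\[
\omega=q\gamma^2/6,\qquad D=\sqrt N\,e^{\omega N/d}.
\]
Call a subspace $E\subset\R^N$ \emph{unstructured} if
\[
\psi_j(\theta)\ge\min(\rho\norm\theta,\gamma\sqrt N)\qquad\text{for all }j\in\cJ\text{ and all }\theta\in E\text{ with }\norm\theta\le D.
\]
This is a weighted form of the least common denominator condition of \cite{RV}. As in \cite{LTV}, we impose it for many columns simultaneously.

\begin{proposition}\label{prop:structure}
There is a choice of $\gamma$ such that, for every $J\subset\cJ$ with $|J|=d$,
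\[
\Pr\left(\Omega\cap\{H_{J^c}^\perp\text{ is not unstructured}\}\right)\le e^{-N}.
\]
\end{proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $\gamma$. Write $E=H_{J^c}^\perp$.

\emph{Step 1: columns of bounded norm.} On $\Omega$, Lemma~\ref{lem:G}(iii) gives $\tr_{\cJ\setminus J}G(A_{J^c})\ge\tau N$. Apply Lemma~\ref{lem:RI} to the columns of $G(A_{J^c})^{1/2}$ indexed by $\cJ\setminus J$. We obtain $T\subset\cJ\setminus J$ with $|T|=t$ and $G(A_{J^c})_{TT}\succeq(\tau/4)I$. Let $F=H_{(J\cup T)^c}^\perp$. By Lemma~\ref{lem:G}(i), $\norm{P_FA_T}\le2\sqrt{N/\tau}$, that is,
\begin{equation}\label{eq:bounded}
\norm{A_T^\top\theta}\le2\sqrt{N/\tau}\,\norm\theta\qquad\text{for all }\theta\in F.
\end{equation}
The space $F$ has dimension $t+2d-1$ and is incompressible on $\Omega$. Also $E=\{\theta\in F:A_T^\top\theta=0\}$.

\emph{Step 2: critical vectors.} Call $\theta$ \emph{$j$-critical} if $r\sqrt N\le\norm\theta\le D$, $\psi_j(\theta)\le\gamma\sqrt N$, and
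\begin{equation}\label{eq:critical}
\psi_l(s\theta)\ge\min(\rho|s|\norm\theta,\gamma\sqrt N)\qquad\text{for all }l\in\cJ\text{ and }|s|\le1.
\end{equation}
Suppose that $\Omega$ occurs and that $\theta_0\in E$ violates the definition of an unstructured subspace. By \eqref{eq:initial}, $\norm{\theta_0}>r\sqrt N$. Let $\theta$ be the shortest positive multiple of $\theta_0$ with $\norm\theta\ge r\sqrt N$ and $\min_{j\in\cJ}\psi_j(\theta)\le\gamma\sqrt N$. Since $\gamma<\rho r$, we have $\norm\theta>r\sqrt N$. Minimality, continuity and \eqref{eq:initial} then show that $\theta$ is $j$-critical for some $j$.

Now fix a deterministic set $T\subset\cJ\setminus J$ of size $t$, an index $j\in\cJ$, and a number $\Delta=2^kr\sqrt N\le D$ with $k\ge0$ an integer. Condition on the columns outside $J\cup T$, and assume that $F$ is incompressible. Let $\Sigma$ be the set of $j$-critical $\theta\in F$ with $\Delta\le\norm\theta\le2\Delta$. This set does not depend on $A_T$. We bound the probability that \eqref{eq:bounded} holds and $\Sigma$ meets $E$.

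\emph{Step 3: a net.} For $\theta\in\Sigma$, let $p(\theta)\in\Z^{I_j}$ be an integer point nearest to $Z_j\theta$. Let $\cN\subset\Sigma$ contain one vector for each value of $p$. If $p(\theta)=p(\theta')$, then \eqref{eq:initial} gives $\norm{\theta-\theta'}\le2\gamma\sqrt N/\rho$.

The ball of radius $2\Delta$ in $F$ is covered by $(5\Delta/(r\sqrt N))^{\dim F}$ balls of radius $r\sqrt N$. On each of them, $p$ takes values in a ball of radius $(Lr+\gamma)\sqrt N\le\sqrt N$. Such a ball contains at most $C^N$ integer points. Hence
\[
|\cN|\le C^N(\Delta/\sqrt N)^{t+2d-1}.
\]
If \eqref{eq:bounded} holds and $\Sigma$ meets $E$, then some $\theta'\in\cN$ satisfies $\norm{A_T^\top\theta'}\le h\sqrt t$, where
\[
h=\frac{4\gamma N}{\rho\sqrt{\tau t}}\in[\gamma\sqrt N,\,C\gamma\sqrt N].
\]

\emph{Step 4: the union bound.} Fix $\theta'\in\cN$ and $l\in T$. By \eqref{eq:char}, \eqref{eq:critical} and Lemma~\ref{lem:fourier} with $m=\ell=1$,
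\[
\E e^{-\pi\ip{A_l}{\theta'}^2/h^2}\le\frac{Ch}\Delta+3e^{-q\gamma^2N}\le\frac{C\gamma\sqrt N}\Delta.
\]
The last step uses $\Delta\le\sqrt Ne^{\omega N}$ and that $N$ is large. By independence and Markov's inequality,
\[
\Pr(\norm{A_T^\top\theta'}\le h\sqrt t)\le(e^\pi C\gamma\sqrt N/\Delta)^t.
\]
Summing over $\cN$ gives at most $C^N\gamma^t(\Delta/\sqrt N)^{2d-1}\le C^N\gamma^te^{2\omega N}$. There are at most $2^N$ choices of $T$, at most $N$ choices of $j$, and at most $CN$ choices of $\Delta$. The total probability is at most $C^N\gamma^{\delta_1N/2}$, which is below $e^{-N}$ for small $\gamma$.
\end{proof}

\subsection{Net argument}

Fix this value of $\gamma$. For $J\subset\cJ$ with $|J|=d$, define
\[
\spread_J=\left\{u\in\R^J:\ u_{\min J}=\frac1{\sqrt d},\quad\frac1{\mu\sqrt d}\le|u_j|\le\frac\mu{\sqrt d}\ \text{ for all }j\in J\right\}.
\]
This set lies in an affine space of dimension $d-1$, and its elements have norm at most $\mu$.

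\begin{proposition}\label{prop:net}
Condition on a realization of $A_{J^c}$ for which $E=H_{J^c}^\perp$ is unstructured, and put $W=P_EA_J$. For all $\eps\ge e^{-\omega N/d}$,
\[
\Pr\left(\exists u\in\spread_J:\norm{Wu}\le\eps\sqrt d\right)\le(C\eps)^d.
\]
\end{proposition}

\begin{proof}
Condition also on the entries of $A$ in positions $(i,j)$ with $j\in J$ and $i\notin I_j$. All probabilities and expectations below are conditional. Write $m=\dim E=2d-1$.

\emph{Step 1: a fixed vector.} We claim that for $u\in\spread_J$, $w\in E$, and $J'\subset J$ with $|J'|\ge d/3$,
\begin{equation}\label{eq:smallball}
\Pr\left(\norm{W_{J'}u_{J'}-w}\le\eps\sqrt d\right)\le(C\eps)^m\qquad\text{for all }\eps\ge e^{-\omega N/d}.
\end{equation}
Let $X=W_{J'}u_{J'}-w$. For $\theta\in E$ with $\norm\theta\le\ell:=D\sqrt d/\mu$, we have $\norm{u_j\theta}\le D$. Since $E$ is unstructured, \eqref{eq:char} gives
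\[
|\E e^{2\pi i\ip X\theta}|\le\exp\Big(-q\sum_{j\in J'}\psi_j(u_j\theta)^2\Big)\le e^{-q\rho^2\norm\theta^2/(3\mu^2)}+e^{-2\omega N}.
\]
Our lower bound on $\eps$ gives $e^{-2\omega N}\le\eps^m$. It also gives $\pi\eps^2\ell^2/2\ge N/\mu^2\ge2\omega N$. By Lemma~\ref{lem:fourier}, $\E e^{-\pi\norm X^2/\eps^2}\le(C\eps)^m$, and Markov's inequality proves \eqref{eq:smallball}. If $d=1$, then $\spread_J$ is a single point and we are done.

\emph{Step 2: a net adapted to the mean.} Assume $d\ge2$ and, as we may, $\eps\le1$. Write $W=M+V$ with $M=\E W$. Then $V=P_E\Xi$, where $\Xi$ has independent centered entries, each ranging in an interval of length at most $L$. Split $J=J_1\cup J_2$ into disjoint sets of size at least $d/3$. Hoeffding's inequality, applied on $1/4$-nets of the unit spheres of $E$ and $\R^{J_k}$, gives
\begin{equation}\label{eq:opnorm}
\Pr(\norm{V_{J_k}}>s\sqrt d)\le9^{3d}e^{-s^2d/(2L^2)},\qquad k=1,2,\quad s>0.
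\end{equation}
For $s\in\{1,2,4,\dots\}$, define the norm
\[
\norm u_{(s)}=\max\left(\norm u,\frac{\norm{Mu}}{s\sqrt d}\right).
\]
By the volumetric bound, the set $\{u\in\spread_J:\norm u_{(s)}\le3\mu\}$ contains an $(\eps/s)$-net $\cN_s$ for this norm with $|\cN_s|\le(Cs/\eps)^{d-1}$. This bound does not depend on $M$.

Suppose that $\norm{Wu}\le\eps\sqrt d$ for some $u\in\spread_J$. Let $s\in\{1,2,4,\dots\}$ be minimal with $\max_k\norm{V_{J_k}}\le s\sqrt d$. Then $\norm V\le2s\sqrt d$, so $\norm{Mu}\le3\mu s\sqrt d$. There is therefore $u'\in\cN_s$ with $\norm{u-u'}_{(s)}\le\eps/s$, and it satisfies
\[
\norm{Wu'}\le\norm{Wu}+\norm{M(u-u')}+\norm{V(u-u')}\le4\eps\sqrt d.
\]

\emph{Step 3: decoupling.} For $s=1$, apply \eqref{eq:smallball} with $J'=J$ to each $u'\in\cN_1$. For $s\ge2$, minimality gives $\norm{V_{J_k}}>s\sqrt d/2$ for some $k$. We bound the probability of this event by \eqref{eq:opnorm}. We then condition on the columns in $J_k$ and apply \eqref{eq:smallball} with $J'=J\setminus J_k$. Altogether, the probability in the proposition is at most
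\[
\sum_s(Cs/\eps)^{d-1}(C\eps)^{2d-1}e^{-s^2d/(8L^2)}\le(C\eps)^d\Big(\sum_sse^{-s^2/(8L^2)}\Big)^d\le(C\eps)^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Assume $\eps\le1$ and $\lambda\le\min(\delta,\rho/2)$. Suppose that $\Omega$ occurs and that a unit vector $x$ has $\norm{Ax}\le\eps d/\sqrt N$. By Lemma~\ref{lem:Omega}(b), $\norm{x_{\cJ\setminus S}}\ge\rho/2$ whenever $|S|\le2\delta N$. Let
\[
S_0=\left\{j:|x_j|>\frac1{\sqrt{\delta N}}\right\},\qquad
S_1=\left\{j\in\cJ:\frac\rho{4\sqrt N}\le|x_j|\le\frac1{\sqrt{\delta N}}\right\}.
\]
Then $|S_0|\le\delta N$ and $\norm{x_{\cJ\setminus(S_0\cup S_1)}}\le\rho/4$. It follows that $|S_1|>\delta N$.

For each $J\subset S_1$ of size $d$, the vector $u=x_J/(x_{\min J}\sqrt d)$ belongs to $\spread_J$, and
\[
\norm{P_{H_{J^c}^\perp}A_Ju}\le\frac{\norm{Ax}}{|x_{\min J}|\sqrt d}\le\frac{4\eps}\rho\sqrt d.
\]
Let $\cE_J$ be the event that some $u\in\spread_J$ satisfies $\norm{P_{H_{J^c}^\perp}A_Ju}\le4\eps\sqrt d/\rho$. We have shown that at least $(\delta N/d)^d$ of the events $\cE_J$ occur. There are at most $(eN/d)^d$ sets $J\subset\cJ$ of size $d$, so Markov's inequality gives
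\[
\Pr(\sigma_n(A)\le\eps d/\sqrt N)\le\Pr(\Omega^c)+(e/\delta)^d\max_J\Pr(\Omega\cap\cE_J).
\]
By Propositions~\ref{prop:structure} and~\ref{prop:net}, and monotonicity in $\eps$,
\[
\Pr(\Omega\cap\cE_J)\le e^{-N}+(C\eps)^d+C^de^{-\omega N}.
\]
Finally, choose $\lambda$ so small that $(Ce/\delta)^{\lambda N}\le e^{\omega N/2}$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:bernoulli} and~\ref{lem:small}, we may assume that $A$ is a two-point matrix and $N$ is large. Put $\tau=\eta/(12(1+K^2))$ and take $\lambda$ from Proposition~\ref{prop:square}. If $d\ge\lambda N$, apply Proposition~\ref{prop:tall}.

Otherwise $n\ge N/2$, and $\nu_K(A)\ge\eta n$ implies $\tr G(A)\ge6\tau N$. If $\E\tr G(A)<5\tau N$, this has probability at most $2e^{-2\tau^2N}$ by Lemma~\ref{lem:G}(v). If $\E\tr G(A)\ge5\tau N$, apply Proposition~\ref{prop:square}.
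\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subspace} and Theorem~\ref{thm:HS}]
By Lemmas~\ref{lem:bernoulli} and~\ref{lem:small} and Proposition~\ref{prop:tall}, we may assume that $N$ is large and $n\ge N/2$. Put $K_1=2\sqrt{K/\eta}$. The expected number of singular values of $A|_V$ above $K_1\sqrt N$ is at most $\eta n/4$. By the min-max principle, $\E\nu_{K_1}(A)\ge3\eta n/4$. Replacing a column changes $\nu_{K_1}(A)$ by at most one, so
\[
\Pr(\nu_{K_1}(A)<\eta n/2)\le e^{-\eta^2n/8}.
\]
Now apply Theorem~\ref{thm:main} with $K_1$ and $\eta/2$.
\end{proof}

\section{Necessity of the second moment}\label{sec:sharp}

Examples of Rudelson (see \cite{JSS}) and of Tao and Vu \cite{TV} show that a large diagonal shift can force an almost null vector to lie near a coordinate axis. We make the rare large entries of an i.i.d.\ matrix play the role of such a shift. To count small singular values we use a determinant bound, as in L\"uck's approximation argument \cite{Luck}.

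\begin{lemma}\label{lem:example}
Let $0<\delta<1/10$, $V\ge1$ and $h=9\log(e/\delta)$. There are $\Lambda,n_*$, depending only on $\delta$ and $V$, with the following property. Let $n\ge n_*$, $N=n+\lfloor\delta n\rfloor$ and $M\ge\Lambda\sqrt n$. Let $X,B$ be independent $N\times n$ matrices with i.i.d.\ entries. Suppose that the entries of $X$ are symmetric, have variance at most $V$, and vanish with probability at least $1/4$. Suppose that the entries of $B$ vanish with probability $1-h/n$ and are otherwise uniform on $[-1,1]$. Then
\[
\Pr\left(\sigma_n(X+MB)\le e^{-9h}(\sqrt{N+1}-\sqrt n)\right)\ge e^{-7\delta hn}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the support of $B$.} Put $n'=n-1$ and $m=n'-\lceil\delta n\rceil$, and let $B'$ be the top left $m\times n'$ block of $B$. At most $3\delta n^2$ entries lie outside this block. They all vanish with probability at least $e^{-6\delta hn}$.

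For a set $S$ of rows of $B'$, let $\Gamma(S)$ be the set of columns having a nonzero entry in one of these rows. Suppose that $|S|=a\ge\delta n$ and $|\Gamma(S)|\le a$. Then $B'$ has an $a\times(n'-a)$ zero submatrix. With $k=\min(a,n'-a)\ge\delta n$, this has probability at most
\[
\binom{n'}k^2e^{-ha(n'-a)/n}\le(e/\delta)^{2k}e^{-hk/3}\le(e/\delta)^{-\delta n}.
\]
So with probability $1-o(1)$, every $S$ with $|S|\ge\delta n$ has $|\Gamma(S)|>|S|$. Also, with probability $1-o(1)$, the block $B'$ has at most $2hn$ nonzero entries. Condition on a support of $B$ with these two properties and with no entries outside $B'$. Such supports have total probability at least $\frac12e^{-6\delta hn}$.

Let $S\subset[m]$ be maximal under inclusion subject to $|\Gamma(S)|\le|S|$. Then $|S|<\delta n$, and $I=[m]\setminus S$ satisfies $N-|I|\le4\delta n$. By maximality, every nonempty $S'\subset I$ has $|\Gamma(S')\setminus\Gamma(S)|>|S'|$. Hall's theorem matches $I$ to a set $J\subset[n']\setminus\Gamma(S)$. The columns of $B_J$ vanish outside $I$, and the square submatrix $B_0$ on $I\times J$ has a perfect matching in its support.

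\emph{Step 2: small singular values of $B_0$.} If $w$ is uniform on $[-1,1]$, then $\E\log|w+y|\ge-1$ for every $y\in\R$. Expanding the determinant successively in the matched entries gives $\E\log|\det B_0|\ge-n$. In particular, $B_0$ is almost surely invertible. Also $\sum_i\log_+\sigma_i(B_0)\le\norm{B_0}_{HS}^2\le2hn$. Therefore
\[
\E\sum_i\log_+(1/\sigma_i(B_0))\le3hn.
\]
With conditional probability at least $1/2$ this sum is at most $6hn$. Condition on such a $B$. For $s\in(0,1)$, let $\Pi$ be the projection onto the left singular vectors of $B_0$ with singular values below $s$. Its rank is at most $6hn/\log(1/s)$.

\emph{Step 3: an almost null vector.} Let $v$ be the last column of $X$. With probability at least $4^{-4\delta n}$ it vanishes outside $I$. Condition on this event, which does not affect the law of $(v_I,X_J)$. Put
\[
u=-M^{-1}B_0^{-1}(v_I-\Pi v_I)\in\R^J,\qquad x=e_n+u.
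\]
Then $\norm x\ge1$, $\norm u\le\norm{v_I}/(Ms)$, and $(X+MB)x=\Pi v_I+X_Ju$. Since $X_J$ is centered and independent of $v$,
\[
\E\norm{(X+MB)x}^2\le\left(\frac{6Vh}{\log(1/s)}+\frac{2V^2}{\Lambda^2s^2}\right)n.
\]
Choose $s$ and then $\Lambda$ so that the right side is at most $\frac12(e^{-9h}\delta/3)^2n$. Since $\sqrt{N+1}-\sqrt n\ge\delta\sqrt n/3$, the event in the lemma has conditional probability at least $1/2$. Its total probability is at least $\frac18e^{-6\delta hn}4^{-4\delta n}$, which exceeds $e^{-7\delta hn}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct $\xi=\sum_{k\ge0}\zeta_k$ with independent summands. Let $\zeta_0$ equal $0$ with probability $1/2$, and $\pm2$ with probability $1/4$ each. For $k\ge1$, let $\zeta_k$ vanish with probability $1-p_k$ and otherwise be uniform on $[-M_k,M_k]$.

The parameters are chosen inductively, starting from $M_0=2$ and $n_0=1$. Put $\delta_k=1/(10+k)$ and $h_k=9\log(e/\delta_k)$. Let $\Lambda_k$ and $n_{*,k}$ be given by Lemma~\ref{lem:example} for $\delta_k$ and $V=\E(\zeta_0+\dots+\zeta_{k-1})^2$. Set $n_k=\lfloor(M_k/\Lambda_k)^2\rfloor$ and $p_k=h_k/n_k$, and choose $M_k\ge2M_{k-1}$ so that
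\[
n_k\ge\max(n_{*,k},n_{k-1},1/\delta_k),\qquad p_k\le\frac{2^{-k}}{4n_{k-1}^2},\qquad p_k\phi(2M_k)\le2^{-k}.
\]
This is possible because $p_k\le2h_k\Lambda_k^2/M_k^2$ and $\liminf\phi(t)/t^2=0$.

Almost surely only finitely many $\zeta_k$ are nonzero. If the last of them has index $k\ge1$, then $|\xi|\le2M_k$. Hence
\[
\E\phi(|\xi|)\le\phi(2)+\sum_{k\ge1}p_k\phi(2M_k)<\infty.
\]
The variable $\xi$ is symmetric, and it inherits uniform anti-concentration with parameter $1/2$ from $\zeta_0$. Each partial sum vanishes with probability at least $1/4$.

Take $n=n_k$ and $N=n+\lfloor\delta_kn\rfloor$. With probability at least $1-2n_k^2\sum_{l>k}p_l\ge1/2$, all summands of index greater than $k$ vanish in every entry of $A$. Lemma~\ref{lem:example} then shows that, for $\eps=e^{-9h_k}$, the left side of \eqref{eq:RV} is at least $\frac12e^{-7\delta_kh_kn}$.

Given $C,c>0$, for all large $k$ we have $C\eps\le e^{-8h_k}$ and $c\ge8\delta_kh_k$. Since $d\ge\delta_kn$, the right side of \eqref{eq:RV} is at most $2e^{-8\delta_kh_kn}$. This is smaller than $\frac12e^{-7\delta_kh_kn}$, because $\delta_kh_kn\ge9$.
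\end{proof}

\end{document}
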